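\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\Tr{\mathrm{Tr}}
\def\Ker{\mathrm{Ker}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\T{\mathcal{T}}

\begin{document}

\begin{abstract}
Garoufalidis, Goerner and Zickert showed that the Ptolemy field and the trace
field of a generic, boundary-non-trivial, boundary-parabolic representation of a
$3$-manifold group in $\PSL(2,\C)$ or $\SL(2,\C)$ are the same. We give a short
proof using one identity for $2\times 2$ matrices and Cramer's rule. A variant of
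the argument proves their conjecture for $\SL(n,\C)$.
\end{abstract}

\title{The Ptolemy field and the trace field: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Ptolemy coordinates}
Ptolemy coordinates describe boundary-unipotent representations of a
$3$-manifold group by means of a triangulation. They are due to
Garoufalidis--Thurston--Zickert~\cite{GTZ}, who built on Zickert~\cite{Zickert}
and Fock--Goncharov~\cite{FG}.

Let $M$ be a compact, connected, oriented $3$-manifold with a topological ideal
triangulation $\T$ having $e$ edges. The $v$ boundary components of $M$, which
may have any genus, are called \emph{cusps}. For each $\Z/2\Z$-valued $2$-cocycle
$\sigma$ on $\T$ there is a \emph{Ptolemy variety}
$P_2^\sigma(\T)\subset(\C^*)^e$. It has a coordinate $c_\varepsilon$ for each
edge $\varepsilon$, and an equation
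\begin{equation}
c_{03}c_{12}\pm c_{01}c_{23}\pm c_{02}c_{13}=0
\end{equation}
for each simplex. The signs depend on $\sigma$ and on the orientations of the
edges, and they will not matter here.

\subsection{Decorated representations}\label{sub:Decorated}
Let $G$ be $\SL(2,\C)$ or $\PSL(2,\C)$, and let $P\subset G$ be the upper
triangular unipotent subgroup. A representation $\rho\colon\pi_1(M)\to G$ is
\emph{boundary-parabolic} if the image of every peripheral subgroup is conjugate
into $P$, and \emph{boundary-non-trivial} if none of these images is trivial.

Lift $\T$ to an ideal triangulation $\widetilde\T$ of the universal cover of $M$.
The $\pi_1(M)$-orbits of its vertices correspond to the cusps, and the vertex
stabilizers are the peripheral subgroups. A \emph{decoration} of $\rho$ is a
$\rho$-equivariant map from the vertices to $G/P$. A coset is determined by its
first column, so a decoration gives each vertex $p$ a non-zero vector
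$u_p\in\C^2$, defined up to sign if $G=\PSL(2,\C)$.

The meaning of the Ptolemy coordinates is as follows (\cite{GTZ}; see
also~\cite[Sec.~1]{GGZ}). A point $c\in P_2^\sigma(\T)$ determines, up to
conjugation, a decorated boundary-parabolic representation $\rho$ in
$\PSL(2,\C)$, or in $\SL(2,\C)$ when $\sigma$ is trivial, such that
\begin{equation}\label{eq:Det}
c_\varepsilon=\pm\det(u_p,u_q)\qquad
\text{for every edge $pq$ of $\widetilde\T$ above $\varepsilon$.}
\end{equation}
The representations arising in this way are the \emph{generic} ones. For $n=2$ we
use nothing else from the theory.

\subsection{Our results}
The torus $T=(\C^*)^v$ acts on $P_2^\sigma(\T)$ by the \emph{diagonal action}
\begin{equation}\label{eq:Action}
(xc)_\varepsilon=x_ix_jc_\varepsilon,
\end{equation}
where $i$ and $j$ are the cusps at the two ends of $\varepsilon$. Let
$\mathcal O$ be the coordinate ring of $P_2^\sigma(\T)$ over $\Q$, and
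$\mathcal O^T$ its subring of invariants.

\begin{definition}[\cite{GGZ}]
The \emph{Ptolemy field} $k_c$ of $c\in P_2^\sigma(\T)$ is generated over $\Q$ by
the values $f(c)$ with $f\in\mathcal O^T$. The \emph{trace field} $k_\rho$ of
$\rho$ is generated over $\Q$ by the numbers $\pm\Tr\,\rho(\gamma)$ with
$\gamma\in\pi_1(M)$.
\end{definition}

We give a new proof of the main theorem of~\cite{GGZ}.

\begin{theorem}[Garoufalidis--Goerner--Zickert~\cite{GGZ}]\label{thm:Main}
Let $\rho$ be a generic, boundary-non-trivial, boundary-parabolic representation
in $\PSL(2,\C)$ or $\SL(2,\C)$. Then $k_c=k_\rho$ for every point
$c\in P_2^\sigma(\T)$ that determines $\rho$.
\end{theorem}

The idea is to look at the additive group generated by the orbit of a single
parabolic fixed vector. Determinants of vectors in this group are sums and
differences of traces, and the group contains a non-zero multiple of every $u_p$.
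The diagonal action therefore moves the whole decoration into it.

\begin{remark}
The proof in~\cite{GGZ} first shows that the coordinates on a spanning tree with
an added $1$-cycle or $3$-cycle can be set to $1$. It then puts the cusp
translations in the trace field, separately for the two kinds of cycle, and
reaches the remaining edges by taking iterated differences of traces of long
products. None of these steps occurs below, and neither the number of cusps nor
the shape of the $1$-skeleton plays a role. The spanning tree normalization
remains useful for computations, but the theorem does not need it.
\end{remark}

\begin{remark}
Our argument has several antecedents. Subtracting the traces of two elements that
differ by a parabolic, as in~\eqref{eq:Key}, is a classical device, and it is how
self edges are treated in~\cite[Sec.~5.3]{GGZ}. For cusped hyperbolic manifolds,
Neumann--Reid~\cite[Thm.~2.4]{NR} place the parabolic fixed points in the
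invariant trace field. Neumann--Tsvietkova~\cite{NT} deduce that the squares of
suitably normalized long edge labels of~\cite{Zickert} lie in that field too. It
is also classical that a non-elementary group containing a parabolic is conjugate
into $\SL(2)$ over its trace field~\cite[Ch.~3]{MR}. We do not use these results.
Working with one orbit makes it unnecessary to realize $\rho$ over $k_\rho$, or
even to check that $\rho$ is irreducible.
\end{remark}

\begin{remark}
The proof gives slightly more than Theorem~\ref{thm:Main}: the orbit $Tc$ has a
point whose coordinates are \emph{integral} linear combinations of traces. If
$\rho$ has integral traces, these coordinates are algebraic integers.
\end{remark}

In Section~\ref{sec:Higher}, on which the proof of Theorem~\ref{thm:Main} does
not depend, we prove the $\SL(n,\C)$ case of the conjecture in~\cite{GGZ}. We do
not treat $\PSL(n,\C)$ for $n>2$.

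\begin{theorem}\label{thm:Higher}
For every generic, boundary-non-degenerate, boundary-unipotent representation in
$\SL(n,\C)$, the Ptolemy field and the trace field agree.
\end{theorem}

\section{Notation}
In Sections~\ref{sec:Action} and~\ref{sec:Proof} we fix $c\in P_2^\sigma(\T)$ and
its decorated representation $\rho$.
\begin{itemize}
\item $\Gamma\subset\SL(2,\C)$ is the group of all matrices $\pm\rho(\gamma)$.
Its traces generate $k_\rho$.
\item The signs of the vectors $u_p$ are chosen arbitrarily. For both choices of
$G$, equivariance gives
\begin{equation}\label{eq:Equivariance}
gu_p=\pm u_{\gamma p}\qquad\text{for } g=\pm\rho(\gamma)\in\Gamma.
\end{equation}
\item $I$ is the identity matrix, and $e_1=(1,0)^t$.
\end{itemize}

\section{The diagonal action}\label{sec:Action}
For $x\in T$ and a vertex $p$ above cusp $i$, write $u_p^x=x_iu_p$. These vectors
still satisfy~\eqref{eq:Equivariance}, and by~\eqref{eq:Det}
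and~\eqref{eq:Action},
\begin{equation}\label{eq:DetX}
(xc)_\varepsilon=\pm\det(u^x_p,u^x_q)\qquad
\text{for every edge $pq$ above $\varepsilon$.}
\end{equation}
The signs in both formulas are independent of $x$.

\begin{lemma}\label{lem:Constant}
If a Laurent polynomial $f$ over $\Q$ is constant on the orbit $Tc$, then
$f(c)\in k_c$.
\end{lemma}
\begin{proof}
The expression $f(xc)$ is a Laurent polynomial in $x$ with constant term
$f_0(c)$, where $f_0$ consists of the $T$-invariant terms of $f$. Since it does
not depend on $x$, we have $f(c)=f_0(c)\in k_c$.
\end{proof}

The same equality shows that $k_c$ is generated by the values at $c$ of the
invariant Laurent monomials, which is the other description of $k_c$ given
in~\cite{GGZ}.

\section{The Ptolemy field and the trace field}\label{sec:Proof}
Theorem~\ref{thm:Main} is the conjunction of the two propositions below.

\subsection{Ptolemy coordinates from traces}

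\begin{proposition}\label{prop:Hard}
If $\rho$ is boundary-non-trivial, there is an $x\in T$ such that all coordinates
of $xc$ are integral linear combinations of traces of elements of $\Gamma$. Hence
$k_c=k_{xc}\subset k_\rho$.
\end{proposition}
\begin{proof}
By hypothesis, each $u_p$ is fixed by a unipotent matrix $A_p\neq I$ in $\Gamma$.
The kernel and the image of $A_p-I$ are both $\C u_p$. Conjugating the decorated
representation, we may assume that $\Gamma$ contains
$A=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

Let $L\subset\C^2$ be the additive group generated by the orbit $\Gamma e_1$. For
$g,h\in\Gamma$, the number $\det(ge_1,he_1)=\det(e_1,g^{-1}he_1)$ is the lower
left entry of $g^{-1}h$, so
\begin{equation}\label{eq:Key}
\det(ge_1,he_1)=\Tr(g^{-1}hA)-\Tr(g^{-1}h).
\end{equation}
By bilinearity, the determinant of any two vectors in $L$ is an integral linear
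combination of traces.

For every $p$, either $e_1$ or $A_pe_1-e_1$ is a non-zero multiple of $u_p$, and
both lie in $L$. We can thus choose $x\in T$ so that $u_p^x\in L$ for one vertex
$p$ above each cusp. As $L$ is $\Gamma$-invariant, \eqref{eq:Equivariance} gives
$u_p^x\in L$ for all $p$. Now apply~\eqref{eq:DetX}.
\end{proof}

\subsection{Traces from Ptolemy coordinates}

\begin{proposition}\label{prop:Easy}
We have $k_\rho\subset k_c$.
\end{proposition}
\begin{proof}
Let $x\in T$ vary. On any face $pqr$ of $\widetilde\T$, Cramer's rule reads
\begin{equation}\label{eq:Cramer}
u^x_r=\frac{\det(u^x_r,u^x_q)}{\det(u^x_p,u^x_q)}\,u^x_p
     +\frac{\det(u^x_p,u^x_r)}{\det(u^x_p,u^x_q)}\,u^x_q,
\end{equation}
and by~\eqref{eq:DetX} the coefficients are, up to fixed signs, ratios of
coordinates of $xc$.

Fix an edge $pq$. Any two simplices of $\widetilde\T$ are connected by a chain of
simplices meeting in faces. Repeated use of~\eqref{eq:Cramer} therefore expresses
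the vector at any vertex in the basis $u^x_p,u^x_q$, with coefficients given by
fixed integral Laurent polynomials evaluated at $xc$. For
$g=\pm\rho(\gamma)\in\Gamma$, this applies to $gu^x_p=\pm u^x_{\gamma p}$ and
$gu^x_q=\pm u^x_{\gamma q}$, and so gives the matrix of $g$ in that basis. Taking
its trace, we get a Laurent polynomial $f$ with $f(xc)=\Tr(g)$ for all $x\in T$.
By Lemma~\ref{lem:Constant}, $\Tr(g)\in k_c$.
\end{proof}

This completes the proof of Theorem~\ref{thm:Main}.

\section{Ptolemy varieties for $n>2$}\label{sec:Higher}

\subsection{Decorations and the diagonal action}
Let $N$ and $D$ be the upper triangular unipotent subgroup and the diagonal
subgroup of $\SL(n,\C)$. We need two facts about the Ptolemy variety $P_n(\T)$,
established in~\cite[Secs.~5 and~9]{GTZ} and, for arbitrary vertex orderings,
in~\cite[Secs.~8--10]{Gluing}.
\begin{enumerate}
\item[(a)] A point $c\in P_n(\T)$ determines, up to conjugation, a representation
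$\rho$ in $\SL(n,\C)$ together with an equivariant assignment $p\mapsto g_pN$.
Its coordinates are non-zero. On a simplex $p_0p_1p_2p_3$ they are indexed by the
integer tuples $(t_0,\dots,t_3)$ with $0\leq t_j<n$ and sum $n$. Up to sign, the
coordinate of a tuple is the determinant of the matrix that takes the first $t_j$
columns from $g_{p_j}$, for $j=0,\dots,3$.
\item[(b)] The matrices $\rho(\gamma)$ are products of matrices of the
\emph{natural cocycle}, whose entries are fixed integral Laurent polynomials in
the coordinates of $c$.
\end{enumerate}
An element $(d_1,\dots,d_v)$ of $T=D^v$ acts by replacing $g_p$ with $g_pd_i$ for
$p$ above cusp $i$. This leaves $\rho$ unchanged and multiplies each coordinate by
a character of $T$. The field $k_c$ is generated by the values at $c$ of the
invariant Laurent monomials, and Lemma~\ref{lem:Constant} holds with the same
proof.

\begin{definition}[\cite{GGZ}]
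The representation $\rho$ is \emph{boundary-non-degenerate} if the image of every
peripheral subgroup contains a matrix with only one Jordan block.
\end{definition}

\subsection{Proof of Theorem~\ref{thm:Higher}}
By (b), each trace is given by a Laurent polynomial that is constant on $Tc$.
Hence $k_\rho\subset k_c$ by Lemma~\ref{lem:Constant}.

For the other inclusion, choose for each vertex $p$ an element $\gamma_p$ of its
stabilizer such that $X_p=\rho(\gamma_p)-I$ has rank $n-1$. The matrix
$g_p^{-1}X_pg_p$ is strictly upper triangular, so the first $j$ columns of $g_p$
span $\Ker(X_p^j)$.

We first realize $\rho$ over $k_\rho$. This is an explicit form of the standard
fact that a central simple algebra containing a matrix of rank one is split. Fix
an edge $pq$, put $Y=X_q$, and factor the rank one matrix $X_p^{n-1}$ as $w\phi$,
with $w$ a column and $\phi$ a row. Then $w$ spans $\Ker(X_p)$, and
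$\Ker(\phi)=\Ker(X_p^{n-1})$. The non-vanishing of the coordinates $(1,n-1)$ and
$(n-1,1)$ on $pq$ says that $w\notin\Ker(Y^{n-1})$ and
$\Ker(Y)\not\subset\Ker(\phi)$. Thus $Y^{n-1}w$ spans $\Ker(Y)$, and
$\phi Y^{n-1}w\neq0$.

Let $Q$ have columns $Y^jw$ and let $R$ have rows $\phi Y^i$, where
$0\leq i,j<n$. For $g$ in the image of $\rho$,
\begin{equation}
(RgQ)_{ij}=\phi Y^igY^jw=\Tr\big(Y^igY^jX_p^{n-1}\big)\in k_\rho.
\end{equation}
For $g=I$ this entry is zero when $i+j\geq n$ and non-zero when $i+j=n-1$, so
$RQ$ is invertible. Consequently $Q^{-1}gQ=(RQ)^{-1}(RgQ)$ has entries in
$k_\rho$. After conjugating by a scalar multiple of $Q$ with determinant $1$, we
may assume that $\rho$ takes values in $\SL(n,k_\rho)$.

For every vertex $p$, the flag formed by the spaces $\Ker(X_p^j)$ is now defined
over $k_\rho$. It has an adapted basis over $k_\rho$ of determinant $1$, which
means that $g_pdN$ meets $\SL(n,k_\rho)$ for some $d\in D$. Choose such a $d_i$
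for one vertex above each cusp $i$, and let $x=(d_1,\dots,d_v)$. By equivariance,
every coset of the rescaled decoration meets $\SL(n,k_\rho)$. By (a), the
coordinates of $xc$ lie in $k_\rho$, and so $k_c=k_{xc}\subset k_\rho$.\qed

\begin{thebibliography}{9}

\bibitem{FG}
V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems and higher
Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103}
(2006), 1--211.

\bibitem{Gluing}
S.~Garoufalidis, M.~Goerner and C.~K.~Zickert, \emph{Gluing equations for
$\mathrm{PGL}(n,\C)$-representations of $3$-manifolds}, Algebr. Geom. Topol.
\textbf{15} (2015), 565--622; arXiv:1207.6711.

\bibitem{GGZ}
S.~Garoufalidis, M.~Goerner and C.~K.~Zickert, \emph{The Ptolemy field of
$3$-manifold representations}, Algebr. Geom. Topol. \textbf{15} (2015),
371--397; arXiv:1401.5542.

\bibitem{GTZ}
S.~Garoufalidis, D.~P.~Thurston and C.~K.~Zickert, \emph{The complex volume of
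$\SL(n,\C)$-representations of $3$-manifolds}, Duke Math. J. \textbf{164}
(2015), 2099--2160; arXiv:1111.2828.

\bibitem{MR}
C.~Maclachlan and A.~W.~Reid, \emph{The arithmetic of hyperbolic $3$-manifolds},
Graduate Texts in Mathematics 219, Springer, 2003.

\bibitem{NR}
W.~D.~Neumann and A.~W.~Reid, \emph{Arithmetic of hyperbolic manifolds}, in
Topology~'90, de Gruyter, 1992, 273--310.

\bibitem{NT}
W.~D.~Neumann and A.~Tsvietkova, \emph{Intercusp geodesics and the invariant
trace field of hyperbolic $3$-manifolds}, Proc. Amer. Math. Soc. \textbf{144}
(2016), 887--896; arXiv:1402.5582.

\bibitem{Zickert}
C.~K.~Zickert, \emph{The volume and Chern--Simons invariant of a
representation}, Duke Math. J. \textbf{150} (2009), 489--532.

\end{thebibliography}

\end{document}
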